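\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OEx}{\textsc{Outer Extension}}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{{\em #2}}}\label{#1}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Extending a $3$-coloring from the outer face of a triangle-free plane graph is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free plane graph whose outer face is bounded by a cycle $C$ of length $k$.
We prove that it is NP-complete to decide whether a given $3$-coloring of $C$ extends to $G$, even if $G$ is bipartite.
Polynomial-time algorithms were known for bounded $k$, for graphs of girth five, and for near-quadrangulations.
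We also show that the problem can be solved in time $2^{O(k)}n^{O(1)}$, but not in time $2^{o(\sqrt k)}n^{O(1)}$
unless the Exponential Time Hypothesis fails.
As a corollary, $3$-colorability is NP-complete for planar graphs in which all triangles share a vertex.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of $3$-coloring planar graphs in which all the constraints that could
prevent a coloring are concentrated on a single face. Without any such constraint there is nothing to decide,
by the theorem of Gr\"otzsch~\cite{grotzsch}.

\begin{theorem}\label{thm-grotzsch}
A planar graph that contains no triangle has chromatic number at most three.
\end{theorem}

Most proofs of this theorem, and its extensions to other surfaces, lead to the following problem,
which we call \OEx. The input is a triangle-free plane graph $G$ whose outer face is bounded by a cycle $C$,
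and a $3$-coloring of $C$. The question is whether this coloring extends to a $3$-coloring of $G$.
The obstructions were described by Gimbel and Thomassen~\cite{gimbel} for $|C|\le 6$,
by Dvo\v{r}\'ak and Lidick\'y~\cite{eight} for $|C|\le 8$, and by Choi, Ekstein, Holub and Lidick\'y~\cite{nine} for $|C|=9$.
On the algorithmic side, three cases are understood.

\begin{theorem}\label{thm-known}
\OEx{} is solvable in polynomial time under each of the following assumptions:
\begin{itemize}
\item[{\rm (a)}] the length of $C$ is bounded;
\item[{\rm (b)}] $G$ has girth at least five;
\item[{\rm (c)}] the sum of $|f|-4$ over the inner faces $f$ of $G$ is bounded.
\end{itemize}
\end{theorem}

Part (a) is due to Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{trfree7}, and part (b) to Dvo\v{r}\'ak and Kawarabayashi~\cite{dvokaw}.
Part (c) comes from the duality between colorings and flows; see Dvo\v{r}\'ak and Pek\'arek~\cite{dvopek}, and
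Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bang} for general orientable surfaces.
In (b) and (c) the cycle $C$ may be arbitrarily long.
In the other direction, Kratochv\'{\i}l~\cite{kratochvil} proved that extending a partial $3$-coloring of a planar bipartite graph
is NP-complete when the precolored vertices may lie anywhere.
To our knowledge, the complexity of \OEx{} itself has remained open.

Cases (b) and (c) are the two extremes, with no $4$-faces and with almost nothing else.
For bounded $|C|$ the methods for these extremes can be combined, and this is how (a) is proved.
One might therefore expect a polynomial-time algorithm in general. Our main result is that there is none, unless $\mathrm P=\mathrm{NP}$.
The \emph{cyclic coloring} of a path or cycle $r_0r_1r_2\ldots$ gives $r_i$ the color $i\bmod 3$.

\begin{theorem}\label{thm-main}
\OEx{} is NP-complete. For every fixed $\ell\ge 5$, it remains so when $C$ has the cyclic coloring,
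every inner face of $G$ has length $4$ or $\ell$, and $G$ is bipartite if $\ell$ is even.
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, the results of~\cite{gimbel,eight,nine} cannot be extended to an
efficiently checkable description of the obstructions for all lengths of $C$.

Theorem~\ref{thm-main} also has a consequence that does not mention precoloring.
A planar graph is $3$-colorable if it has at most three triangles~\cite{aksenov}, if its triangles are far apart~\cite{trfree5},
or if all its triangles pass through one vertex of degree at most four~\cite{bkly}.
Without the bound on the degree, the last case is as hard as $3$-coloring in general.

\begin{corollary}\label{cor-hub}
For every fixed odd $g\ge 3$, it is NP-complete to decide whether a planar graph is $3$-colorable,
even if one vertex lies on all of its odd cycles of length at most $g$.
\end{corollary}

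Finally, we bound the dependence of the running time on the length of $C$ from both sides.
We do not know which of the two bounds is closer to the truth.

\begin{theorem}\label{thm-time}
For $n$-vertex graphs with outer cycle of length $k$, \OEx{} can be solved in time $2^{O(k)}n^{O(1)}$.
Assuming the Exponential Time Hypothesis, it cannot be solved in time $2^{o(\sqrt k)}n^{O(1)}$.
\end{theorem}

Our starting point is the accounting of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{trfree4}.
In a minimal obstruction, a $4$-face can be collapsed and costs nothing, while every longer face
has a positive weight that must be paid from the length of the precolored cycle.
We apply this directly to obtain the algorithm of Theorem~\ref{thm-time}.
It also shows what a hardness proof has to do: it must carry precolored length deep into the graph, across
many wires of the reduction, without losing a constant fraction at each crossing.
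Lemma~\ref{lemma-bridge} achieves this with two quadrangulated disks. It moves a cyclically colored path of any length
across a wire at a constant additive cost.

Sections~\ref{sec-def} and~\ref{sec-aux} contain the notation and the tools.
In Section~\ref{sec-main} we state a simulation theorem for list colorings and deduce Theorem~\ref{thm-main} and
Corollary~\ref{cor-hub} from it. The simulation theorem is proved in Section~\ref{sec-sim},
and Theorem~\ref{thm-time} in Section~\ref{sec-alg}.

\section{Definitions}\label{sec-def}

Graphs are finite, and simple except for duals. The length of a walk $W$ is denoted by $|W|$,
and the length of the boundary walk of a face $f$ by $|f|$. The two classes of a bipartite graph are called \emph{even} and \emph{odd}.

A \emph{coloring} is a proper coloring by the elements of $\ZZ_3$; we write $-1$ or $2$ for the same color.
If each vertex $v$ has a \emph{list} $L(v)\subseteq\ZZ_3$, then an \emph{$L$-coloring} is a coloring that chooses the color of each vertex from its list.

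Let $\varphi$ be a coloring. For adjacent vertices $u$ and $v$, let $\delta_\varphi(u,v)$ be the integer in $\{1,-1\}$
congruent to $\varphi(v)-\varphi(u)$ modulo $3$. For a walk $W=v_0v_1\ldots v_m$, let
$$\delta_\varphi(W)=\sum_{i=1}^m\delta_\varphi(v_{i-1},v_i).$$
Thus $\delta_\varphi(W)\le |W|$, with equality if and only if $\varphi(v_i)=\varphi(v_0)+i$ for all $i$.
If $W$ is closed, then $\delta_\varphi(W)$ is divisible by $3$ and has the parity of $|W|$.
In particular, it is zero when $W$ is a closed walk of length four.

A \emph{rail} in a bipartite graph is a path $r_0r_1\ldots r_m$, considered with its direction, such that $r_0$ is odd and $m$ is a positive multiple of $6$.
In the cyclic coloring of a rail, any six consecutive vertices show all six combinations of a color and a class.
To \emph{attach} a vertex $v$ with a list of size two to six such vertices means to join $v$ to the one
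whose class differs from that of $v$ and whose color is missing from $L(v)$.
This keeps the graph bipartite, and it enforces the list of $v$ whenever the rail is colored cyclically.

Let $G$ be a plane graph with outer cycle $K$. We say that $G$ is \emph{$K$-critical} if $G\neq K$ and each proper subgraph of $G$
containing $K$ admits an extension of some coloring of $K$ that does not extend to $G$.
If a coloring of $K$ does not extend to $G$, then a minimal subgraph containing $K$ to which it does not extend is $K$-critical.

\section{Auxiliary results}\label{sec-aux}

We use the weight function of~\cite{trfree4}. It is given by $s(l)=0$ for $l\le 4$,
$$s(5)=\tfrac{4}{4113},\qquad s(6)=\tfrac{72}{4113},\qquad s(7)=\tfrac{540}{4113},\qquad s(8)=\tfrac{2184}{4113},$$
and $s(l)=l-8$ for $l\ge 9$. Note that $s(l)\ge s(5)(l-4)$. Since $s(l)/l$ is non-decreasing, we also have $s(a)+s(b)\le s(a+b)$.

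\begin{theorem}[{\cite[Lemma~3.2 and Corollary~5.3]{trfree4}}]\label{thm-weight}
If a triangle-free plane graph with outer cycle $K$ is $K$-critical, then it is $2$-connected, and the sum of $s(|f|)$ over its
inner faces $f$ is at most $s(|K|-2)$.
\end{theorem}

It is well known that a quadrangulated disk forces $\delta_\varphi$ to vanish on its boundary; see~\cite{trfree6}.
We need a quadrangulation that imposes no other condition. We obtain one by leaving enough room to collapse all its $4$-faces onto a path.

\begin{lemma}\label{lemma-fill}
Let $K$ be a cycle of length $2m\ge 4$. There is a bipartite plane graph with outer cycle $K$ and with $O(m^2)$ vertices
to which a coloring $\varphi$ of $K$ extends if and only if $\delta_\varphi(K)=0$.
\end{lemma}
\begin{proof}
Draw concentric copies $K=K_0,K_1,\ldots,K_m$ of $K$, and join corresponding vertices of consecutive copies.
Inside $K_m$, add a vertex adjacent to every second vertex of $K_m$. All inner faces have length four.
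If $\varphi$ extends, then summing over these faces gives $\delta_\varphi(K)=0$.

Conversely, suppose that $\delta_\varphi(K)=0$. After adding a constant to all colors, there is a function
$h_0:V(K)\to\{0,\ldots,m\}$ that is congruent to $\varphi$ modulo $3$ and changes by exactly one along each edge.
Define $h_{j+1}=|h_j-1|$. Each $h_j$ changes by exactly one along each edge, and differs from $h_{j+1}$ by exactly one at each vertex.
Color $K_j$ by $h_j\bmod 3$. The values of $h_m$ alternate between $0$ and $1$, and so the central vertex can be colored as well.
\end{proof}

To \emph{fill} a face bounded by an even cycle means to insert this graph into it.
The next lemma subdivides faces without imposing any condition.

\begin{lemma}\label{lemma-faces}
Fix $\ell\ge 5$, and let $G$ be a connected bipartite plane graph with outer cycle $C$.
In polynomial time, one can find a triangle-free plane graph $G'\supseteq G$ with outer cycle $C$ such that
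all inner faces of $G'$ have length $4$ or $\ell$ and every coloring of $G$ extends to $G'$.
If $\ell$ is even, then $G'$ is bipartite.
\end{lemma}
\begin{proof}
Consider an inner face of length $m\ge 6$. As $m$ is even, there are non-negative integers $a,b=O(m)$ with $m+2a=\ell+b(\ell-4)$.

First, we repeat the following $a$ times: draw a path of length three in the face, between the ends of one of its edges.
This cuts off a $4$-face and increases the length of the face by two, and every coloring extends to the new path.

Next, let $v_1v_2\ldots v_{m+2a}$ be the boundary walk. Draw a new cycle $v'_1v'_2\ldots v'_{m+2a}$ in the face, with the edges $v_iv'_i$.
A coloring $\varphi$ extends by $\varphi(v'_i)=\varphi(v_i)+1$. The graph is still bipartite, and the remaining face is bounded by an induced cycle.

Finally, we repeat the following $b$ times: add a vertex in the face, adjacent to the two ends of a boundary path of length $\ell-2$.
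The other boundary path between these ends has length at least $\ell-2\ge 3$. Hence no triangle arises, and the remaining face is again bounded by an induced cycle.
The step cuts off an $\ell$-face and decreases the length by $\ell-4$. It preserves bipartiteness if $\ell$ is even,
and every coloring extends to the new vertex. The last face has length $\ell$.
\end{proof}

Our reduction starts from \textsc{Planar 3-Sat}, the satisfiability problem for formulas with at most three literals in each clause
whose variable--clause incidence graph is planar. The first part of the next theorem is due to Lichtenstein~\cite{lichtenstein}.
The second is the standard consequence of his quadratic reduction and the sparsification lemma~\cite{ipz}.

\begin{theorem}\label{thm-sat}
\textsc{Planar 3-Sat} is NP-complete. Assuming the Exponential Time Hypothesis, it cannot be solved in time $2^{o(\sqrt N)}$,
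where $N$ is the total number of variables and clauses.
\end{theorem}

\section{The main result}\label{sec-main}

We will show that a single precolored cycle can enforce lists throughout a plane graph.
Let $H$ be a connected bipartite plane graph with lists $L(v)\subseteq\ZZ_3$ of size two or three.
A \emph{port} is an even vertex of degree two with the list $\{1,-1\}$.
Call two faces of $H$ \emph{linked} if they are incident with a common port.
We say that $(H,L)$ is \emph{accessible} if it has a port and the graph of linked faces is connected.

\begin{theorem}\label{thm-sim}
Given an accessible pair $(H,L)$, one can construct in polynomial time a connected bipartite plane graph $G$
with outer cycle $C$ such that $|C|$ is divisible by $6$, $|C|=O(|V(H)|)$, and the cyclic coloring of $C$ extends to $G$
if and only if $H$ has an $L$-coloring.
\end{theorem}

We postpone the proof to Section~\ref{sec-sim} and first derive the hardness results.

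\begin{proof}[Proof of Theorem~\ref{thm-main}]
The problem clearly belongs to NP. Consider an instance of \textsc{Planar 3-Sat} with $N$ variables and clauses.
After the usual simplifications, we can assume that there is at least one clause and that each clause contains two or three distinct variables.
We can also assume that the incidence graph is connected, since two components can be joined by a clause that contains a variable from each of them and a new variable.

Fix a plane drawing of the incidence graph. Give each variable $v$ the list $\{1,-1\}$, where $1$ stands for true and $-1$ for false.
Number the literals of each clause $w$ by $0,1$ or by $0,1,2$, and let $L(w)$ be the set of these numbers.
Suppose that literal number $c$ of $w$ involves the variable $v$. Replace the edge $vw$ by a path $vypp'w$ with $L(y)=\{1,-1\}$.
The color of $y$ is always opposite to that of $v$; let $b$ be the color that $y$ has when the literal is false. Set
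\begin{align*}
L(p)&=\{b,0\}, & L(p')&=\{0,c\} &&\text{if $c\neq 0$,}\\
L(p)&=\{1,-1\}, & L(p')&=\{-b,0\} &&\text{if $c=0$.}
\end{align*}
In both cases, if $y$ has color $b$, then the coloring extends uniquely to $p$ and $p'$, and $p'$ gets color $c$.
If $y$ has color $-b$, then $p'$ can be given either color from its list.
Hence a coloring of the variables extends to the paths at $w$, with $w$ colored by $c$, if and only if literal number $c$ of $w$ is true.
So the resulting graph $H$ has an $L$-coloring if and only if the formula is satisfiable.

The graph $H$ is bipartite, with the vertices $y$ and $p'$ forming the even class.
Every edge of the incidence graph now carries a port. Since the dual of a plane graph is connected, $(H,L)$ is accessible.
Theorem~\ref{thm-sim} followed by Lemma~\ref{lemma-faces} gives an equivalent instance of \OEx{} of the required form, with $|C|=O(N)$.
\end{proof}

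\begin{proof}[Proof of Corollary~\ref{cor-hub}]
Take a bipartite instance $G$ from Theorem~\ref{thm-main}, with outer cycle $r_0r_1\ldots r_{k-1}$ and indices modulo $k$.
For each $i$ divisible by $3$, join $r_{i-1}$ to $r_{i+1}$ by a new path of length $g$ drawn outside $C$ around $r_i$.
The outer face is now bounded by a cycle $D$ of even length $(g+1)k/3$. Add a vertex $v$ adjacent to all vertices of $D$, and call the resulting planar graph $G'$.
Every odd cycle of $G'-v$ contains one of the new paths, and so it has length greater than $g$.

In a coloring of $G'$, we can permute the colors so that $v$ has color $0$ and $r_1$ has color $1$.
Then the colors $1$ and $2$ alternate on $D$. As $g$ is odd, $r_i$ has color $i\bmod 3$ whenever $3$ does not divide $i$,
and the other vertices of $C$ must have color $0$. Conversely, the cyclic coloring of $C$ extends to $D$ and $v$ in this way.
Thus $G'$ is $3$-colorable if and only if the cyclic coloring of $C$ extends to $G$.
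\end{proof}

\section{The proof of Theorem~\ref{thm-sim}}\label{sec-sim}

Let us first describe the plan. We put a rail into every face of $H$ and attach the vertices with lists of size two to these rails.
Only the rail in the outer face is precolored. Every other rail inherits its coloring from a part of the rail in a linked face, across a port.
The port is split in two to make room, and we must ensure that its two halves still receive the same color.

One device does both jobs. Across a quadrangulated disk, the value of $\delta_\varphi$ on a path is determined by its value on the rest of the boundary,
and it cannot exceed the length of the path. We arrange two paths on which these bounds give opposite inequalities between the colors of the two halves of the port.
Both bounds must then hold with equality, and this forces the cyclic coloring. See Figure~\ref{fig-bridge}.

\begin{figure}
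\begin{center}
\begin{tikzpicture}[scale=0.88]
\fill[gray!20] (3.8,2.2) rectangle (8.2,1);
\fill[gray!20] (3.8,1)--(3.05,0.3)--(2.3,1)--(1.5,1)--(0.75,-0.7)--(11.25,-0.7)--(10.5,1)--(9.7,1)--(8.95,0.3)--(8.2,1)--cycle;
\draw (0,2.2)--(12,2.2);
\draw (0,1)--(12,1);
\draw (0.75,-0.7)--(11.25,-0.7);
\draw (0,1)--(0.75,-0.7)--(1.5,1) (2.3,1)--(3.05,0.3)--(3.8,1);
\draw (12,1)--(11.25,-0.7)--(10.5,1) (9.7,1)--(8.95,0.3)--(8.2,1);
\draw[line width=2.5pt] (0,1)--(1.5,1) (2.3,1)--(3.8,1) (8.2,1)--(9.7,1) (10.5,1)--(12,1);
\foreach \u in {0,1.5,2.3,3.8,8.2,9.7,10.5,12}
  {\draw (\u,1)--(\u,2.2); \fill (\u,1) circle (3pt); \fill (\u,2.2) circle (2pt);}
\foreach \u in {0.5,1,2.8,3.3,8.7,9.2,11,11.5} {\draw[dotted] (\u,1)--(\u,2.2);}
\fill (0.75,-0.7) circle (3pt) (11.25,-0.7) circle (3pt) (3.05,0.3) circle (3pt) (8.95,0.3) circle (3pt);
\node[left] at (0,1) {$x$}; \node[right] at (12,1) {$x'$};
\node at (1.62,0.68) {$c$}; \node at (2.2,0.68) {$b$}; \node at (3.95,0.68) {$a$};
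\node at (10.38,0.68) {$c'$}; \node at (9.8,0.68) {$b'$}; \node at (8.05,0.68) {$a'$};
\node[below] at (3.05,0.25) {$d$}; \node[below] at (8.95,0.25) {$d'$};
\node[below] at (0.75,-0.8) {$q$}; \node[below] at (11.25,-0.75) {$q'$};
\node[above] at (0,2.2) {$r_0$}; \node[above] at (3.8,2.2) {$r_{129}$};
\node[above] at (8.2,2.2) {$r_{m+129}$}; \node[above] at (12,2.2) {$r_{m+252}$};
\node[above] at (6,2.2) {$R$}; \node[above] at (6,1) {$P$}; \node[below] at (6,-0.7) {$Q$};
\end{tikzpicture}
\end{center}
\caption{The graph $B_m$. The thick segments are inverters, all of whose vertices are attached to $R$. The two shaded faces are filled.}\label{fig-bridge}
\end{figure}

\begin{lemma}\label{lemma-bridge}
Let $m$ be a positive multiple of $6$. One can construct, in time polynomial in $m$, a connected bipartite plane graph $B_m$
with the following properties.
\begin{itemize}
\item[{\rm (a)}] The outer cycle of $B_m$ consists of two disjoint rails $R$ and $Q$ with $|R|=m+252$ and $|Q|=m$,
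an even vertex $x$ adjacent to their first vertices, and an even vertex $x'$ adjacent to their last vertices.
\item[{\rm (b)}] If a coloring $\varphi$ of $B_m$ is cyclic on $R$, then it is cyclic on $Q$, and $\varphi(x)=\varphi(x')\in\{1,-1\}$.
\item[{\rm (c)}] Both values of $\varphi(x)$ occur in such colorings.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with a graph with lists, called an \emph{inverter}. Draw a path $z_0z_1z_2z_3z_4$ from left to right.
Let $L(z_i)=\{i+1,i+2\}\subset\ZZ_3$ for $0\le i\le 3$, and let $L(z_4)=\{1,2\}$.
For $i=0,1,2$, draw a path $z_ip_ip'_iz_{i+1}$ above the edge $z_iz_{i+1}$, with $L(p_i)=L(z_i)$ and $L(p'_i)=L(z_{i+1})$.
The $4$-cycle $z_ip_ip'_iz_{i+1}$ has exactly two $L$-colorings, namely
$$(i+1,\;i+2,\;i,\;i+2)\qquad\text{and}\qquad(i+2,\;i+1,\;i+2,\;i).$$
In both, the color of $z_{i+1}$ is the color of $z_i$ plus one. Hence $z_3$ has the same color as $z_0$, and $z_4$ has the opposite color.
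So the inverter has exactly two $L$-colorings, which give its \emph{ends} $z_0$ and $z_4$ the colors $1,-1$ and $-1,1$.
It is bipartite, its ends are in the same class, and all its $11$ vertices can be reached from above.

An \emph{arm} consists of the following, drawn from left to right: an inverter with ends $x$ and $c$, an edge $cb$, and an inverter with ends $b$ and $a$.
Below them we add a vertex $q$ adjacent to $x$ and $c$, and a vertex $d$ adjacent to $b$ and $a$; these two vertices have the list $\ZZ_3$.
We take $x$, $c$ and $d$ to be even, so that $b$, $a$ and $q$ are odd. For each $t\in\{1,-1\}$, the arm has exactly one $L$-coloring $\varphi$ with $\varphi(a)=t$. It satisfies
$$\varphi(b)=\varphi(x)=-t,\qquad \varphi(c)=t,\qquad \varphi(d)=\varphi(q)=0.$$
Along the path $S=adbcq$ the colors are $t,0,-t,t,0$. Each step adds $-t$ modulo $3$. Regarding $t$ as an integer, we get
\begin{equation}\label{eq-side}
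\delta_\varphi(S)=-4t.
\end{equation}

Draw a rail $R=r_0r_1\ldots r_{m+252}$ from left to right. Below its left end draw an arm, and below its right end draw the mirror image of an arm,
with the same lists and classes. We use primes for the vertices of the second arm, and we let $S'=a'd'b'c'q'$.
In each arm, number the $22$ vertices of the inverters by $0,\ldots,21$ from left to right, in the order in which they are seen from above.
Attach vertex number $i$ of the left arm to $r_{6i},\ldots,r_{6i+5}$.
Attach vertex number $i$ of the right arm to $r_{m+126+6i},\ldots,r_{m+131+6i}$ for $i\le 20$, and join the last vertex $x'$ to $r_{m+252}$,
which is odd and has color $0$. These edges do not cross. The vertex $x$ is joined to $r_0$.
The vertices $a$ and $a'$ are odd and their lists miss $0$, and so they are joined to $r_{129}$ and $r_{m+129}$.

Add a path $P$ of length $m$ from $a$ to $a'$, and below it a path $Q$ of length $m$ from $q$ to $q'$.
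The graph is still bipartite, and $Q$ is a rail. One face is bounded by the cycle formed by $P$ and the path $ar_{129}\ldots r_{m+129}a'$.
Another face is bounded by the cycle formed by $P$, $S$, $S'$ and $Q$. Fill these two faces, and let $B_m$ be the result.
It satisfies (a).

Let $\varphi$ be a coloring of $B_m$ that is cyclic on $R$. It respects the lists of both arms.
Let $t=\varphi(a)$ and $t'=\varphi(a')$, regarded as integers in $\{1,-1\}$. Lemma~\ref{lemma-fill} applied to the first filled face gives
\begin{equation}\label{eq-P}
\delta_\varphi(P)=-t+m+t'=m-(t-t').
\end{equation}
Applied to the second filled face, together with (\ref{eq-side}), it gives
\begin{equation}\label{eq-Q}
\delta_\varphi(Q)=-\delta_\varphi(S)+\delta_\varphi(P)+\delta_\varphi(S')=m+3(t-t').
\end{equation}
Both $P$ and $Q$ have length $m$. Hence (\ref{eq-P}) implies $t\ge t'$, and (\ref{eq-Q}) implies $t\le t'$.
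Therefore $\varphi(x)=\varphi(x')=-t$ and $\delta_\varphi(Q)=m$. Since $\varphi(q)=0$, the coloring is cyclic on $Q$. This proves (b).

For (c), choose $t\in\{1,-1\}$. Color $R$ and $Q$ cyclically, color the arms so that $a$ and $a'$ both get color $t$,
and color $P$ by $t,t+1,t+2,\ldots$. These choices agree at the common vertices, since $3$ divides $m$.
The equalities (\ref{eq-P}) and (\ref{eq-Q}) hold with $t'=t$, which means that $\delta_\varphi$ vanishes on the boundaries of both filled faces.
By Lemma~\ref{lemma-fill}, the coloring extends to $B_m$.
\end{proof}

It remains to assemble these graphs along a spanning tree.

\begin{proof}[Proof of Theorem~\ref{thm-sim}]
Let $T$ be a spanning tree of the graph of linked faces, rooted at the outer face $o$ of $H$.
For each face $f\neq o$, choose a port $y_f$ incident with $f$ and with its parent.
A port has degree two, and so the chosen ports are distinct, and $y_f$ appears exactly once in the boundary walk of each of its two faces.
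Assign every other vertex with a list of size two to one of its appearances in the boundary walk of a face.
Let $n_f$ be the number of vertices assigned to the face $f$. Starting from the leaves of $T$, define
$$m_f=6+6n_f+\sum_{\text{$h$ child of $f$}}(m_h+252).$$
These numbers are multiples of $6$. If $H$ has $F$ faces, then $m_f\le m_o\le 6|V(H)|+258F=O(|V(H)|)$.

In each face $f$, draw a rail $Q_f$ of length $m_f$ that runs once along the boundary walk of $f$, keeping this boundary on its right.
If $f\ne o$, let it start just after $y_f$ and end just before $y_f$.
Divide $Q_f$ into consecutive rails: one of length $6$ for each vertex assigned to $f$, one rail $R_h$ of length $m_h+252$ for each child $h$ of $f$,
and one unused rail of length $6$ at the end. We order them as the assigned vertices and the ports $y_h$ are ordered along the boundary of $f$.
Attach each assigned vertex to the first six vertices of its rail.

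Now consider a face $h\neq o$. View the drawing near $y_h$ so that the two edges at $y_h$ are horizontal and the parent of $h$ lies above them.
Then $R_h$ passes above $y_h$ from left to right, while $Q_h$ starts below and to the left of $y_h$, and ends below and to the right of it.
Split $y_h$ into a left vertex $x_h$ and a right vertex $x'_h$, each keeping one edge of $y_h$.
This opens a disk between the right side of $R_h$ and the left side of $Q_h$.
In this disk we draw the graph $B_{m_h}$ of Lemma~\ref{lemma-bridge}, with $R_h$, $Q_h$, $x_h$ and $x'_h$ in the roles of $R$, $Q$, $x$ and $x'$.
The disks for different faces $h$ have disjoint interiors.

Finally, identify the two ends of $Q_o$ to form a cycle $C$, and let $G$ be the resulting graph.
Nothing is drawn on the left of $Q_o$, and so $C$ bounds the outer face. The graph $G$ is connected and has polynomial size.
It is bipartite, because all ports are even and the ends of all rails are odd.

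Suppose that $\varphi$ is a coloring of $G$ that is cyclic on $C$. We claim that
\claim{cl-cyclic}{for every face $h\neq o$, the coloring $\varphi$ is cyclic on $Q_h$, and $\varphi(x_h)=\varphi(x'_h)\in\{1,-1\}$.}
Indeed, by induction on the depth of $h$ in $T$, the coloring is cyclic on the rail of the parent of $h$.
The rail $R_h$ starts at an index divisible by $6$, so it is colored cyclically too, and Lemma~\ref{lemma-bridge}(b) applies.
By (\ref{cl-cyclic}), every assigned vertex has a color from its list, and we can give each port $y_h$ the common color of $x_h$ and $x'_h$.
This is an $L$-coloring of $H$.

Conversely, take an $L$-coloring of $H$. Give $x_h$ and $x'_h$ the color of $y_h$, and color all the rails $Q_f$ cyclically.
The edges that attach the assigned vertices are properly colored. By Lemma~\ref{lemma-bridge}(b) and (c), the coloring extends to each of the graphs $B_{m_h}$, and thus to $G$.
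\end{proof}

\section{Extending a precoloring in time $2^{O(k)}n^{O(1)}$}\label{sec-alg}

The algorithm first deletes parts of the graph until the total weight of its faces is at most $k$, and then solves a flow problem for each
possible behavior of the long faces. Weights were used to find removable parts in~\cite{trfree7} for bounded $k$,
and the flow step is the one used in~\cite{eight,dvopek,bang}. What we add is a deletion procedure whose running time is polynomial regardless of $k$.

Let $G$ be a $2$-connected triangle-free plane graph. For a set $X$ of faces, let $w(X)=\sum_{f\in X}s(|f|)$.
For a cycle $K$, let $w(K)$ be the weight of the set of faces inside $K$, and let $G_K$ be the subgraph drawn in the closed disk bounded by $K$.
We say that $K$ is \emph{overloaded} if $w(K)>s(|K|)$.

\begin{lemma}\label{lemma-delete}
If $K$ is the only overloaded cycle in $G_K$, then every coloring of $K$ extends to $G_K$.
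\end{lemma}
\begin{proof}
Otherwise $G_K$ has a $K$-critical subgraph. By Theorem~\ref{thm-weight}, its inner faces are bounded by cycles $K_1,\ldots,K_m$.
These cycles differ from $K$, and so they are not overloaded. The same theorem now gives
$$w(K)=\sum_{i=1}^m w(K_i)\le\sum_{i=1}^m s(|K_i|)\le s(|K|-2)\le s(|K|),$$
a contradiction.
\end{proof}

\begin{lemma}\label{lemma-find}
Given a cycle $K$, one can in polynomial time find an overloaded cycle in $G_K$ different from $K$, or decide that there is none.
\end{lemma}
\begin{proof}
We test the cycles of length at most eight one by one. For a set $X$ of faces inside $K$, let $\partial X$ be the set of edges incident with exactly one face of $X$.
We try every choice of an edge $e$ of $K$, of nine distinct edges $e_1,\ldots,e_9$, and of a face $f_i$ incident with each $e_i$.
For each choice we minimize $|\partial X|-w(X)$ subject to $e\notin\partial X$, $f_i\in X$ and $e_i\in\partial X$ for all $i$.
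These conditions just place some faces in $X$ and some faces outside $X$, and so this is a minimum cut problem in the dual graph with one added source.

If $K'\neq K$ is an overloaded cycle in $G_K$ of length at least nine, then $K'$ misses an edge of $K$.
The set of faces inside $K'$ thus gives a value less than $8$ for one of the choices.

Conversely, suppose that we find a set $X$ with value less than $8$. Since $|\partial X|\ge 9$, this means that $w(X)>s(|\partial X|)$.
Partition $\partial X$ into edge-disjoint cycles $K_1,\ldots,K_m$. They lie in $G_K$ and avoid $e$.
Each face of $X$ is inside an odd number of them, and hence
$$\sum_{i=1}^m w(K_i)\ge w(X)>s(|\partial X|)\ge\sum_{i=1}^m s(|K_i|).$$
So one of these cycles is overloaded, and we return it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-time}]
The reduction in the proof of Theorem~\ref{thm-main} runs in polynomial time and has $k=O(N)$. Hence the lower bound follows from Theorem~\ref{thm-sat}.

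For the upper bound, let $\psi$ be the given coloring of $C$. By Theorem~\ref{thm-grotzsch}, every coloring of the block containing $C$ extends to the whole graph,
and so we can assume that $G$ is $2$-connected.
Suppose that $C$ is overloaded. By repeated use of Lemma~\ref{lemma-find}, we find a cycle $K$ that is the only overloaded cycle in $G_K$,
and we delete everything drawn strictly inside $K$. By Lemma~\ref{lemma-delete}, this does not change the answer.
It keeps the graph $2$-connected, and it removes at least one edge, since the boundary of an inner face is not overloaded.
Thus in polynomial time we reach an instance in which $C$ is not overloaded. For this instance,
\begin{equation}\label{eq-excess}
\sum_{\text{$f$ inner face}}(|f|-4)\le\frac{w(C)}{s(5)}\le\frac{k}{s(5)}.
\end{equation}

The extensions $\varphi$ of $\psi$ correspond, through $\varphi\mapsto\delta_\varphi$, to the antisymmetric functions from the directed edges to $\{1,-1\}$
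that agree with $\delta_\psi$ on $C$ and whose sum around every inner face is divisible by $3$.
The clockwise sum around a face of length $l$ is a multiple of $3$ between $-l$ and $l$ with the parity of $l$.
It has one possible value for $l=4$, two for $l=5$, and at most $l/3+1\le 2^{l-4}$ for $l\ge 6$.
By (\ref{eq-excess}), there are at most $2^{k/s(5)}$ ways to prescribe all these sums.
For each of them, we ask for an orientation of the dual graph with prescribed outdegrees and with prescribed directions of the edges dual to $C$.
This is decided by one maximum flow computation.
\end{proof}

\end{document}
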